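\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{propositionA}{Proposition A}
\newtheorem*{propositionB}{Proposition B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Mollifying $\zeta(s)$: bounded intervals and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radziwi\l\l{} proved that the mean square of $1-\zeta M$ on the critical line,
taken over $[T,2T]$, is at least $c/\theta$ for every mollifier $M$ of length
$T^\theta$. We show that an explicit bound of this kind holds on every
subinterval whose length exceeds a constant, and that it also holds in measure.
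The length cannot be allowed to tend to zero. The proof shows that the
distribution of $\arg\zeta M$ modulo $\pi$ has a uniform component of mass
$1/(1+\theta)$, and this mass is optimal for every $\theta$. On $[T,2T]$ we
obtain the sharp constant $c=1$ for all $\theta<4/7$. All results are
unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Many results on the zeros of the Riemann $\zeta$-function depend on finding a
Dirichlet polynomial $M(s)$ for which $\zeta(s)M(s)$ is usually close to $1$.
We consider mollifiers
\begin{equation}\label{class}
M(s)=\sum_{n\le T^\theta}\frac{a(n)}{n^s},\qquad a(1)=1,\quad |a(n)|\le n^A,
\end{equation}
where $\theta>0$ and $A\ge0$ are fixed. Their quality on an interval $I$ is
measured by
$$
\I(M;I):=\frac1{|I|}\int_I\big|1-\zeta(\half+it)M(\half+it)\big|^2\,dt,
\qquad \I(M):=\I(M;[T,2T]).
$$
The standard example is
$$
\Lev_\theta(s):=\sum_{n\le T^\theta}\frac{\mu(n)}{n^s}\cdot
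\frac{\log(T^\theta/n)}{\log T^\theta}.
$$
Conrey \cite{Conrey} proved that
\begin{equation}\label{conrey}
\I(\Lev_\theta)\sim 1/\theta\qquad(0<\theta<\tfrac47),
\end{equation}
and Farmer \cite{Farmer} conjectured the same formula for every $\theta$.

In the other direction, Radziwi\l\l{} \cite[Theorem 1]{Rad} showed that
$\I(M)\ge c/\theta$ whenever $a(n)\ll n^\eps$, with an unspecified absolute
constant $c>0$. On the Riemann Hypothesis and the Pair Correlation Conjecture
he obtained the lower bound $(1+o(1))/(\theta+\half)$. His unconditional
argument needs a positive proportion of the zeros to be well spaced and on the
critical line. An interval of bounded length is not known to contain even one
such zero. Our first result is that mollification is nevertheless limited on
each interval of sufficiently large constant length.

\begin{theorem}\label{T1}
Let $\theta>0$, $A\ge0$ and $0<\eps<1$. There is a constant $C$, depending only
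on $A$, such that the following holds for $T\ge T_0(\theta,A,\eps)$. For every
$M$ as in \eqref{class} and every interval $I\subset[T,2T]$ with
$|I|\ge C(1+\theta)\eps^{-3}$,
\begin{equation}\label{L2}
\I(M;I)\ge\frac1{2(1+\theta)}-\eps.
\end{equation}
Moreover, for every $0<\lambda<1$,
\begin{equation}\label{L0}
\frac1{|I|}\meas\big\{t\in I:\ |1-\zeta(\half+it)M(\half+it)|>\lambda\big\}
\ge\frac{2\arccos\lambda}{\pi(1+\theta)}-\eps.
\end{equation}
\end{theorem}

By \eqref{L0}, the lower bound is not caused by rare large values of $\zeta M$,
and it has an analogue for the $p$th moment for every $p>0$. We deduce
Theorem~\ref{T1} from a statement about the argument alone.

\begin{theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1}, for every open arc
$J\subset\R/\pi\Z$,
\begin{equation}\label{phase}
\frac1{|I|}\meas\big\{t\in I:\ \arg\big(\zeta(\half+it)M(\half+it)\big)\in J\big\}
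\ge\frac1{1+\theta}\cdot\frac{|J|}\pi-\eps.
\end{equation}
\end{theorem}

Here and below we ignore the finitely many points at which an argument is
undefined. The next theorem shows that the factor $1/(1+\theta)$ in
\eqref{phase} cannot be increased, for any $\theta$. It also shows that no
positive lower bound survives in \eqref{L2} if $|I|$ tends to zero, however
slowly.

\begin{theorem}\label{T3}
Let $\theta>0$, and take $A=0$ in \eqref{class}.
\begin{enumerate}
\item[(i)] For every $\kappa>1/(1+\theta)$ there is an open arc $J$ with the
following property. If $H>0$ is fixed and $T$ is large, then for every interval
$I\subset[T,2T]$ of length $H$ there is an $M$ for which the left side of
\eqref{phase} is at most $\kappa|J|/\pi$.
\item[(ii)] Let $0<\eps<1$, and let $H>0$ be fixed and small enough in terms of
$\theta$ and $\eps$. For all large $T$ there are an interval $I\subset[T,2T]$
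of length $H$ and an $M$ such that $\I(M;I)\le\eps$.
\end{enumerate}
\end{theorem}

We return to the full interval $[T,2T]$. Soundararajan
\cite[Proposition B]{Rad} obtained the sharp constant $c=1$ for $\theta<\half$,
by minimizing the main term in the asymptotic formula of Balasubramanian,
Conrey and Heath-Brown \cite{BCH}. His argument applies wherever that formula
is known for arbitrary coefficients. The range was extended to
$\theta<17/33$ in \cite{BCR}, to $\theta<14/27$ in \cite{DRZ}, and to
$\theta<207/389=0.532\ldots$ by Pascadi \cite{Pascadi}. We prove that
$\Lev_\theta$ is optimal in the whole range of \eqref{conrey}.

\begin{theorem}\label{T4}
Let $M$ be as in \eqref{class}, with $a(n)\ll_\eps n^\eps$ for every $\eps>0$.
If $\theta<\frac47$, then
$$
\I(M)\ge\frac1\theta+o(1)\qquad(T\to\infty).
$$
For every $\theta>0$ we have $\I(M)\ge 1/(1+2\theta)+o(1)$. In particular, any
$c<4/15$ is admissible in Radziwi\l\l's theorem.
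\end{theorem}

\begin{remark}
The conjecture in \cite{BCH} implies $c=1$ for all $\theta<1$. We have not been
able to prove this for $\frac47\le\theta<1$. We also do not claim that the
factor $\half$ in \eqref{L2} is optimal.
\end{remark}

The first part of Theorem \ref{T4} does not need an asymptotic formula for
$\I(M)$. It is enough to evaluate the inner product of $\zeta M$ with
$\zeta\Lev_{\theta_1}$, where $\theta_1$ is slightly larger than $\theta$. We
take this idea from \v Cech and Matom\"aki \cite{CM}, who use it for Dirichlet
$L$-functions. The inner product is evaluated by Conrey's method \cite{Conrey},
which turns out to need the M\"obius function in only one of the two
polynomials.

\begin{propositionB}
Let $0<\theta<\theta_1<\frac47$, let $M$ be as in Theorem \ref{T4}, and write
$\Lev_{\theta_1}(s)=\sum\lambda(n)n^{-s}$. Let $\phi$ be a fixed smooth
function supported in $[1,2]$. Then, for some $\delta>0$ and with
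$s=\half+it$,
\begin{multline*}
\int_\R|\zeta(s)|^2\Lev_{\theta_1}(s)\overline{M(s)}\,\phi\Big(\frac tT\Big)dt\\
=\sum_{m,n}\frac{\overline{a(m)}\lambda(n)}{[m,n]}
\int_\R\Big(\log\frac{t(m,n)^2}{2\pi mn}+2\gamma\Big)\phi\Big(\frac tT\Big)dt
+O(T^{1-\delta}).
\end{multline*}
\end{propositionB}

Theorems \ref{T1} and \ref{T2} use no property of $\zeta(s)$ other than its
functional equation. They rest on the following inequality, in which
$e(x)=e^{2\pi ix}$.

\begin{propositionA}
Let $1\le a\le b$ be integers and suppose that $F(x)=\sum_{a\le k\le b}c_ke(kx)$
is not identically zero. Then, for every open arc $J\subset\R/\pi\Z$,
$$
\meas\{x\in[0,1]:\ \arg F(x)\in J\}\ge\frac{2a}{a+b}\cdot\frac{|J|}{\pi}.
$$
\end{propositionA}

The Sturm--Hurwitz theorem (see \cite{EN}) says that $F$ crosses each line
through the origin at least $2a$ times in a period. Proposition A bounds from
below the time that it spends near the line. The proof is modelled on the
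classical lower bound for the weights in Gauss quadrature \cite{Szego}. Results
of a similar flavour for the argument of an entire function, with respect to
area, are due to Nazarov and Sodin \cite{NS}.

\section{Key ideas}

Throughout, $L=\log T$. The functional equation gives
$\zeta(\half+it)=e^{-i\vartheta(t)}Z(t)$ with $Z(t)$ real, where
$$
2\vartheta(t)=t\log\frac t{2\pi}-t-\frac\pi4+O\Big(\frac1t\Big),\qquad
\vartheta'(t)=\half\log t+O(1),\qquad\vartheta''(t)\ll\frac1t.
$$
Given $t_0\in[T,2T]$, put $\omega=\vartheta'(t_0)=\half L+O(1)$ and
\begin{equation}\label{defF}
F_M(x)=e^{i\vartheta(t_0)+i\omega x}\,\overline{M(\half+it_0+ix)}.
\end{equation}
For bounded real $x$ we then have
\begin{equation}\label{argF}
\arg(\zeta M)(\half+it_0+ix)\equiv-\arg F_M(x)+O(1/T)\pmod\pi.
\end{equation}
The function $F_M$ is a sum of exponentials $e^{i\xi x}$ with frequencies
$\xi\in[\omega,\omega+\theta L]$. If it were periodic, Proposition A would
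apply with $2a/(a+b)\sim1/(1+\theta)$.

We shall replace $F_M$ by a periodic function. To preserve the argument, the
error has to be small compared with $|F_M|$. We therefore first show that $M$
is seldom smaller than a fixed power of $T$.

\begin{lemma}\label{small}
There is a constant $C_1=C_1(A)\ge1$ with the following property. Let $M$ be as
in \eqref{class}, let $T\ge3$ and $0<\eta<1$, and put $B=C_1(1+\theta)/\eta$.
Then $|M(\half+it)|\le T^B$ for all real $t$. On any interval $I$ with
$|I|\ge1$ we have $|M(\half+it)|\ge T^{-B}$ outside a set of measure at most
$\eta|I|$.
\end{lemma}

\begin{proof}
Let $\Theta=(A+1)(1+\theta)$ and $y=A+\frac52$. We have $|M(s)|\le T^\Theta$
for $\Re s\ge\half$, and $|M(s)-1|\le\zeta(3)-1<\half$ for $\Re s=\half+y$.
Hence $\log(T^\Theta/|M|)$ is non-negative and superharmonic in the half-plane,
and Poisson's inequality gives, for every real $u$,
$$
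\frac1\pi\int_\R\log\frac{T^\Theta}{|M(\half+it)|}\cdot
\frac{y\,dt}{y^2+(t-u)^2}\le\Theta L+\log2 .
$$
Covering $I$ by unit intervals, we get
$\int_I\log(T^\Theta/|M(\half+it)|)\,dt\ll_A(1+\theta)L|I|$. The lemma follows
from Markov's inequality.
\end{proof}

Next, a small enlargement of the range of frequencies allows a periodic
approximation with an exponentially small error.

\begin{lemma}\label{periodic}
Let $F$ be a finite sum of exponentials with frequencies in $[\alpha,\beta]$.
Let $0<\eta<\frac14$, and let $H,\Omega>0$ satisfy $\eta H\Omega\ge6$. There is
a trigonometric polynomial $\widetilde F$ of period $H$, with frequencies in
$[\alpha-\Omega,\beta+\Omega]$, such that
$$
|F(x)-\widetilde F(x)|\ll\exp(-\eta H\Omega/3)\sup_\R|F|
\qquad\text{for }2\eta H\le x\le(1-2\eta)H.
$$
The implied constant is absolute.
\end{lemma}

\begin{proof}
Put $\nu=3/(\eta H)$ and $m=\lfloor\Omega/(2\nu)\rfloor\ge1$. Let $k(x)$ be the
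multiple of $(\sin(\nu x)/(\nu x))^{2m}$ that has integral $1$. Then
$\int k(x)e^{-i\xi x}dx=0$ for $|\xi|>\Omega$. Since
$\int(\sin u/u)^{2m}du\gg m^{-1/2}$,
$$
\int_{|x|\ge\eta H}k(x)\,dx\ll m^{1/2}\int_3^\infty u^{-2m}du
\ll3^{-2m}\ll\exp(-\eta H\Omega/3).
$$
Let $W$ be the convolution of $k$ with the indicator function of
$[\eta H,(1-\eta)H]$, and set
$$
\widetilde F(x)=\sum_{j\in\Z}F(x+jH)W(x+jH).
$$
This function is continuous and has period $H$. Its Fourier coefficient at
$\xi\in(2\pi/H)\Z$ is $H^{-1}\int_\R F(x)W(x)e^{-i\xi x}dx$, which vanishes
unless $\xi\in[\alpha-\Omega,\beta+\Omega]$. Since $W\ge0$ and
$\sum_jW(x+jH)\le1$, we have
$$
|F(x)-\widetilde F(x)|\le2(1-W(x))\sup_\R|F|.
$$
For $x$ in the stated range, $1-W(x)\le\int_{|u|\ge\eta H}k(u)\,du$.
\end{proof}

The last tool is a quadrature formula whose nodes are the zeros of $\Re F$. In
the next lemma and in Section 3, trigonometric polynomials have period $1$.

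\begin{lemma}\label{quad}
Let $F$ be as in Proposition A, with $c_b\ne0$, and write $F=u+iv$ on $\R$.
Suppose that the zeros $x_1,\dots,x_{2d}$ of $u$ in $[0,1)$ are simple. Then
$d\ge a$, and there is a strictly positive trigonometric polynomial $u_2$ of
degree $b-d$ such that
\begin{equation}\label{quadrature}
\int_0^1u_2(x)g(x)\,dx=-\pi\sum_{j=1}^{2d}\frac{v(x_j)}{u'(x_j)}\,u_2(x_j)g(x_j)
\end{equation}
for every real trigonometric polynomial $g$ of degree less than $a+d$.
\end{lemma}

\begin{proof}
The number of zeros is even because each is a sign change. The function
$u_1(x)=\pm\prod_j\sin\pi(x-x_j)$ is a real trigonometric polynomial of degree
$d$. Hence $u_2=u/u_1$ is a trigonometric polynomial of degree $b-d$ without
real zeros, and we choose the sign to make it positive. Then $\int_0^1uu_1>0$.
As $u$ is orthogonal to all trigonometric polynomials of degree less than $a$,
it follows that $d\ge a$.

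The function $Fg/u_1$ has period $1$, is holomorphic in the upper half-plane,
and is $O(e^{-2\pi\Im x})$ as $\Im x\to\infty$. So its integral over a period
of the real axis, indented above the points $x_j$, is zero. This means that
$$
\mathrm{p.v.}\int_{\R/\Z}\frac{F(x)g(x)}{u_1(x)}\,dx
=\pi i\sum_{j=1}^{2d}\frac{iv(x_j)g(x_j)}{u_1'(x_j)}.
$$
Take real parts and use $u'(x_j)=u_1'(x_j)u_2(x_j)$.
\end{proof}

\section{Proof of Proposition A}

By monotone convergence it is enough to prove that
\begin{equation}\label{test}
\int_0^1h(\arg F(x))\,dx\ge\frac{2a}{a+b}\cdot\frac1\pi\int_0^\pi h(\alpha)\,d\alpha
\end{equation}
for continuous $h\ge0$ of period $\pi$. Decreasing $b$ strengthens the claim,
so we assume $c_b\neq0$. For all small $y>0$ the polynomial $F(x+iy)$ has no
real zeros. Letting $y\to0$ and using dominated convergence, we may assume that
$F$ itself has no real zeros.

Let $\psi$ be a continuous branch of $\arg F$. It is real-analytic. It is not
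constant, since a non-zero real trigonometric polynomial cannot have only
positive frequencies. Thus $\psi'$ has finitely many zeros in $[0,1]$. Changing
variables on each interval where $\psi$ is monotonic, we obtain
\begin{equation}\label{density}
\int_0^1h(\psi(x))\,dx=\frac1\pi\int_0^\pi h(\alpha)\varrho(\alpha)\,d\alpha,
\qquad
\varrho(\alpha):=\sum_{\substack{0\le x<1\\ \psi(x)\equiv\alpha\ (\mathrm{mod}\ \pi)}}
\frac\pi{|\psi'(x)|}.
\end{equation}
We show that $\varrho(\alpha)\ge2a/(a+b)$ whenever $\alpha$ is not a critical
value of $\psi$ modulo $\pi$.

After multiplying $F$ by a constant we may take $\alpha=\pi/2$. Write $F=u+iv$.
The points in the sum are then the zeros $x_j$ of $u$, and at these points
$$
\psi'=\frac{uv'-vu'}{u^2+v^2}=-\frac{u'}v .
$$
In particular the zeros are simple, and Lemma \ref{quad} applies. The weights
in \eqref{quadrature} are the numbers $\pi/\psi'(x_j)$.

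Let $\mathcal P_n$ be the span of $e(kx)$ for $0\le k<n$. By the Fej\'er--Riesz
theorem, $u_2=|p|^2$ for some $p\in\mathcal P_{b-d+1}$. The space
$$
\mathcal V=\{pq:\ q\in\mathcal P_{a+d}\}
$$
has dimension $a+d$ and is contained in $\mathcal P_{a+b}$. Taking $g=|q|^2$ in
\eqref{quadrature}, we find that
\begin{equation}\label{sampling}
\int_0^1|f(x)|^2dx\le\sum_{j=1}^{2d}\frac\pi{|\psi'(x_j)|}\,|f(x_j)|^2
\qquad(f\in\mathcal V).
\end{equation}
Let $f_1,\dots,f_{a+d}$ be an orthonormal basis of $\mathcal V$, and extend it
to an orthonormal basis of $\mathcal P_{a+b}$. The sum of $|f(x)|^2$ over an
orthonormal basis of $\mathcal P_{a+b}$ does not depend on the basis, so it
equals $a+b$. Hence $\sum_{k\le a+d}|f_k(x)|^2\le a+b$ for all $x$. Summing
\eqref{sampling} over $f_1,\dots,f_{a+d}$ gives
$$
a+d\le(a+b)\varrho(\alpha).
$$
Since $d\ge a$, this proves \eqref{test}.\qed

\section{Deduction of Theorems 1 and 2}

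\begin{proof}[Proof of Theorem \ref{T2}]
Let $\eta=\eps/10$, let $B$ be as in Lemma \ref{small}, and put
$H_0=9B/\eta^2$. Thus $H_0=C(1+\theta)\eps^{-3}$ with $C=9000\,C_1$. An interval
of length at least $H_0$ can be cut into intervals with lengths in
$[H_0,2H_0]$. We may therefore assume that $I=[t_0,t_0+H]$ with
$H_0\le H\le2H_0$.

Apply Lemma \ref{periodic} to the function $F_M$ in \eqref{defF}, with
$\Omega=\eta L$. On $[2\eta H,(1-2\eta)H]$ the resulting polynomial satisfies
$$
F_M(x)-\widetilde F(x)\ll T^{B-\eta^2H/3}\le T^{-2B}.
$$
By Lemma \ref{small} and \eqref{argF}, for all $x\in[0,H]$ outside a set of
measure at most $5\eta H$ we have $\widetilde F(x)\ne0$ and
\begin{equation}\label{close}
\arg(\zeta M)(\half+it_0+ix)\equiv-\arg\widetilde F(x)+O(1/T)\pmod\pi.
\end{equation}
The function $\widetilde F(Hx)$ has the form required in Proposition A, with
$$
a=\Big\lceil\frac{H(\omega-\eta L)}{2\pi}\Big\rceil,\qquad
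b=\Big\lfloor\frac{H(\omega+\theta L+\eta L)}{2\pi}\Big\rfloor,\qquad
\frac{2a}{a+b}=\frac{1-2\eta}{1+\theta}+o(1).
$$
If $|J|\le2\eta$ there is nothing to prove. Otherwise apply Proposition A to
the arc obtained from $-J$ by removing a piece of length $\eta$ at each end. By
\eqref{close}, for large $T$ the left side of \eqref{phase} is at least
\[
\Big(\frac{1-2\eta}{1+\theta}+o(1)\Big)\frac{|J|-2\eta}\pi-5\eta
\ge\frac{|J|}{\pi(1+\theta)}-\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $w\ne0$, the distance from $1$ to the line $\R w$ is $|\sin\arg w|$. The
arc on which $|\sin\alpha|>\lambda$ has length $2\arccos\lambda$. Hence
\eqref{L0} follows from Theorem \ref{T2}. Now multiply \eqref{L0} by $2\lambda$
and integrate over $0<\lambda<1$. Since
$\int_0^12\lambda\arccos\lambda\,d\lambda=\pi/4$, we obtain \eqref{L2}.
\end{proof}

The same proof applies to $r\zeta M$ for any real $r$. So under the hypotheses
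of Theorem~\ref{T1},
\begin{equation}\label{scaled}
\frac1{|I|}\int_I\big|1-r\zeta(\half+it)M(\half+it)\big|^2dt
\ge\frac1{2(1+\theta)}-\eps\qquad(r\in\R).
\end{equation}

\section{Preliminaries for Theorem 3}

We first show that Proposition A is sharp for every pair $a<b$.

\begin{lemma}\label{sharp}
Let $1\le a<b$ be integers and let $\kappa>2a/(a+b)$. There are $\xi>0$ and a
polynomial $F(x)=\sum_{a\le k\le b}c_ke(kx)$, with $c_a\ne0$ and without real
zeros, such that
$$
\meas\{x\in[0,1]:\ \arg F(x)\in[-\xi,\xi]+\pi\Z\}<\kappa\cdot\frac{2\xi}\pi .
$$
\end{lemma}

\begin{proof}
Put $n=a+b$ and $m=b-a$. For small $\delta>0$ let
$$
p(x)=\prod_{j=1}^m\sin\pi\Big(x-\frac jn\Big),\qquad
F(x)=e^{\pi inx}\big(p(x)+i\delta p'(x)\big).
$$
Then $F$ has the stated form, and $c_a$ is $1+\pi m\delta$ times the lowest
coefficient of $p$. The zeros of $p$ are simple, so $F$ has no real zeros. We
have
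$$
\Im F(x)=p(x)\sin\pi nx+\delta p'(x)\cos\pi nx .
$$
Modulo $1$, the first term has double zeros at $j/n$ for $1\le j\le m$, and
simple zeros at the other $2a$ points $j/n$. In a fixed punctured neighbourhood
of a double zero, both terms have the sign of $(-1)^jp'(j/n)$, and the second
term is non-zero at $j/n$ itself. Therefore, for small $\delta$, the function
$\Im F$ has exactly $2a$ zeros modulo $1$, one near each simple zero. At these
points $(\arg F)'=\pi n+O(\delta)$. It follows that the density $\varrho$ in
\eqref{density} is continuous at $0$, with $\varrho(0)=2a/n+O(\delta)$. Choose
first $\delta$ and then $\xi$ small enough.
\end{proof}

On a short interval, a single exponential can be imitated by a block of
consecutive integers with bounded coefficients.

\begin{lemma}\label{block}
Let $1\le K\le\sqrt Y$ and $|c|\le K$. Put $a(n)=cK^{-1}n^{it_0}$ for
$Y<n\le Y+K\sqrt Y$, and $a(n)=0$ otherwise. Then $|a(n)|\le1$, and for real $x$,
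$$
\sum_n\frac{a(n)}{n^{1/2+it_0+ix}}=cY^{-ix}+O\Big(\frac{|c|K(1+|x|)}{\sqrt Y}\Big).
$$
\end{lemma}

\begin{proof}
There are $K\sqrt Y+O(1)$ terms, and for each of them
\[
n^{-1/2-ix}=Y^{-1/2-ix}\big(1+O((1+|x|)K/\sqrt Y)\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem 3}

\begin{proof}[Proof of part \textup{(i)}]
Choose integers $1\le a<b$ with $(b-a)/(2a)<\theta$ and $2a/(a+b)<\kappa$. Take
$F$ and $\xi$ from Lemma \ref{sharp}, and let $J=(-\xi,\xi)$. Write
$I=[t_0,t_0+H]$. Translating $F$, or multiplying it by a positive constant, does
not change the distribution of its argument. We may thus assume that
$c_a=e^{i\vartheta(t_0)}$.

Put $X=e^{\omega/a}\asymp T^{1/(2a)}$. Apply Lemma \ref{block} with
$Y=X,X^2,\dots,X^{b-a}$ and $K=\max|c_k|$. For large $T$ the blocks are disjoint
and lie in $(1,T^\theta]$. Adding the term $a(1)=1$, we obtain a mollifier with
$|a(n)|\le1$ and
$$
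M(\half+it_0+ix)=\sum_{k=a}^b\overline{(c_k/c_a)}\,X^{-i(k-a)x}+o(1)
\qquad(0\le x\le H).
$$
By \eqref{defF}, $F_M(x)=F(\omega x/(2\pi a))+o(1)$. The function $|F|$ is
bounded away from zero, and the number of periods covered by $0\le x\le H$
tends to infinity. The claim follows from \eqref{argF} and Lemma \ref{sharp}.
\end{proof}

For part (ii) we use the fact that a sum of exponentials with large
coefficients can, on a short interval, imitate frequencies that it does not
contain. This is known as superoscillation \cite{Berry}.

\begin{proof}[Proof of part \textup{(ii)}]
Put $r=12H$ and $f(z)=\zeta(\half+it_0+iz)$. We choose $t_0\in[T,3T/2]$ so that
\begin{equation}\label{good}
|f(0)|\ge\half,\qquad |f(z)|\le T^{10r}\quad\text{for }|z|\le3r.
\end{equation}
To see that this is possible, recall the classical estimates
$$
\int_T^{3T/2}\zeta(\half+it)\,dt\sim\frac T2,\quad
\int_T^{2T}|\zeta(\half+it)|^2dt\ll TL,\quad
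\int_{T/2}^{2T}|\zeta(\sigma+it)|^2dt\ll_r T^{1+9r},
$$
the last for $|\sigma-\half|\le4r$ (see \cite[Chapters 4 and 7]{Titchmarsh}).
By the first two and Cauchy--Schwarz, $|f(0)|\ge\half$ for a set of $t_0$ of
measure $\gg T/L$. By the third and the subharmonicity of $|\zeta|^2$, the
second condition in \eqref{good} fails on a set of measure $\ll_rT^{1-11r}$.
We take $I=[t_0,t_0+H]$.

Let $z_1,\dots,z_n$ be the zeros of $f$ in $|z|\le r$, with multiplicity. By
Jensen's formula $n\le10rL$ for large $T$. Let $D=\lceil20rL/\eps\rceil$, and
give the polynomials in $w$ of degree less than $D$ the inner product in which
the monomials are orthonormal. The multiples of $\prod_j(w-e(z_j/H))$ form a
subspace of codimension $n$. The squared distances from the $D$ monomials to
this subspace add up to $n$. Hence some $w^k$ has an orthogonal projection
$q(w)$ on the subspace with $\|w^k-q\|^2\le n/D\le\eps/2$. Put
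$$
P(z)=e(-kz/H)\,q(e(z/H)).
$$
Then $P$ vanishes at $z_1,\dots,z_n$, with multiplicity, and
\begin{equation}\label{Pgood}
\frac1H\int_0^H|1-P(x)|^2dx\le\frac\eps2 .
\end{equation}
Since $\|q\|\le1$, we also have $|P(z)|\le\sqrt D\exp(48\pi D)\le T^{O(r/\eps)}$
for $|z|\le2r$.

The quotient $g=P/f$ is holomorphic in $|z|\le r$, and we now bound it. Let
$\Pi(z)=\prod_j(1-z/z_j)$, so that $|\Pi|\ge1$ on $|z|=2r$. By the maximum
principle, $|P/\Pi|\le T^{O(r/\eps)}$ and $|f/\Pi|\le T^{10r}$ in $|z|\le2r$.
The function $f/\Pi$ has no zeros in $|z|\le r$ and has modulus at least $\half$
at the origin. Harnack's inequality gives $|f/\Pi|\ge T^{-O(r)}$ for
$|z|\le r/2$. Consequently, with $X=T^{\theta/2}$, the function
$G(z)=(g(z)-1)X^{iz}$ satisfies
$$
|G(z)|\le T^\eta\quad\text{for }|z|\le6H,\qquad \eta:=C_2(\theta+1/\eps)H.
$$
Here $C_2$ is an absolute constant, which we take so large that $\eta\ge10r$.

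Use the variable $y=1-e^{-iz}$. For small $H$, the map $z=i\log(1-y)$ takes
$|y|\le3H$ into $|z|\le6H$. Thus $G=\sum_jG_jy^j$ with
$|G_j|\le T^\eta(3H)^{-j}$. For $z=x\in[0,H]$ we have $|y|\le H$, so the terms
with $j>m:=\lceil3\eta L\rceil$ contribute $O(T^{-2\eta})$. Expanding the other
terms by the binomial theorem, we get
$$
g(x)=1+\sum_{\ell=0}^mc_\ell\,(Xe^\ell)^{-ix}+O(T^{-2\eta}),\qquad
\sum_\ell|c_\ell|\ll T^\eta H^{-m}.
$$
Since $\eta\log(1/H)\to0$ as $H\to0$, for small enough $H$ we have
$\eta\le\theta/20$ and $\sum|c_\ell|\le K:=T^{\theta/20}$.

Apply Lemma \ref{block} with $Y=Xe^\ell$ for $0\le\ell\le m$. The blocks are
disjoint and lie in $(1,T^\theta]$, and the total error is
$\ll K^2X^{-1/2}\le T^{-2\eta}$. This produces a mollifier with $a(1)=1$,
$|a(n)|\le1$ and $M(\half+it_0+ix)=g(x)+O(T^{-2\eta})$. By \eqref{good},
$$
(\zeta M)(\half+it_0+ix)=P(x)+O(T^{-\eta})\qquad(0\le x\le H),
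$$
and the result follows from \eqref{Pgood}.
\end{proof}

\section{Proof of Theorem 4}

Fix a smooth function $0\le\phi\le1$ supported in $[1,2]$, with
$\Phi:=\int\phi>0$. Put
$$
\langle f,g\rangle=\frac1{\Phi T}\int_\R f(\half+it)\overline{g(\half+it)}\,
\phi\Big(\frac tT\Big)dt,\qquad\|f\|^2=\langle f,f\rangle.
$$
Then $\I(M)\ge\Phi\|1-\zeta M\|^2$. At the end we shall let $\Phi\to1$. We write
$\tau$ for the divisor function and $\tau_5$ for the five-fold divisor function.

\begin{lemma}\label{apriori}
Let $M$ be as in Theorem \ref{T4}. Then $\langle\zeta M,1\rangle=1+o(1)$. If in
addition $\theta<\frac47$ and $\I(M)\ll1$, then
$$
\sum_{m\le T^\theta}\frac{|a(m)|\tau_5(m)}m\ll L^{18}.
$$
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth, compactly supported and equal to $1$ on $[0,1]$. Mellin
inversion and a shift of the contour to the left give
$$
\zeta(\half+it)=\sum_kk^{-1/2-it}\,\Psi(k/T^2)+O_v(T^{-v})\qquad(T\le t\le2T)
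$$
for every $v$. Up to a negligible error, $\zeta M$ is therefore a Dirichlet
polynomial of length $T^{O(1)}$ whose $k$th coefficient, for $k\le T^2$, is
$b(k)=\sum_{d\mid k}a(d)$. If $n\le T^{2/3}$ and $k\ne n$, then
$|\log(k/n)|\gg T^{-2/3}$, and integration by parts gives
$\langle k^{-s},n^{-s}\rangle\ll_vT^{-v}$. Hence
$$
\langle\zeta M,n^{-s}\rangle=\frac{b(n)}n+O(T^{-10})\qquad(n\le T^{2/3}).
$$
The case $n=1$ is the first claim.

Now let $R(s)=\sum_{n\le T^\theta}b(n)n^{-s}$ and
$\Sigma=\sum_{n\le T^\theta}|b(n)|^2/n$. Both $\langle\zeta M,R\rangle$ and
$\|R\|^2$ equal $\Sigma+o(1)$. So $\Sigma\le\|\zeta M\|^2+o(1)\ll1$. Since
$a=\mu*b$ and $\tau_5(kn)\le\tau_5(k)\tau_5(n)$, the sum in the lemma is at most
\[
\sum_{k\le T}\frac{\tau_5(k)}k\cdot\Sigma^{1/2}
\Big(\sum_{n\le T}\frac{\tau_5(n)^2}n\Big)^{1/2}\ll L^{5+25/2}.\qedhere
\]
\end{proof}

The next lemma shows that only $m=1$ matters in the main term of
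Proposition B.

\begin{lemma}\label{mainterm}
Let $\theta$, $\theta_1$ and $\lambda(n)$ be as in Proposition B, and let
$T_1\asymp T$. Put
$$
Q(m)=\sum_n\frac{\lambda(n)}{[m,n]}\log\frac{T_1(m,n)^2}{mn}.
$$
Then $Q(1)=1+1/\theta_1+o(1)$, and there is $c>0$ such that
$Q(m)\ll\tau_5(m)m^{-1}\exp(-c\sqrt L)$ for $1<m\le T^\theta$.
\end{lemma}

\begin{proof}
Let $N=T^{\theta_1}$. Comparing Euler products, we have
$$
\mathcal D(w,z):=\sum_n\frac{\mu(n)}{n^w[m,n]}\Big(\frac{T_1(m,n)^2}{mn}\Big)^z
=\frac{T_1^z}{m^{1+z}\zeta(1+w+z)}\prod_{p\mid m}\frac{1-p^{z-w}}{1-p^{-1-w-z}}.
$$
By Perron's formula,
$$
Q(m)=\frac1{2\pi i\log N}\int_{(1/L)}\partial_z\mathcal D(w,0)\,\frac{N^w}{w^2}\,dw.
$$
Move the part $|\Im w|\le\exp\sqrt L$ of the contour to $\Re w=-c_1/\sqrt L$,
with $c_1>0$ so small that we stay inside the classical zero-free region. On
the new contour, $1/\zeta(1+w)$ and its derivative are bounded by a power of
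$L+\log(2+|w|)$. At $z=0$ the factor belonging to $p$ has modulus at most
$5\max(1,p^{-\Re w})$, and its derivative in $z$ is
$\ll\max(1,p^{-\Re w})\log p$. Therefore
$$
N^w\partial_z\mathcal D(w,0)\ll\frac{\tau_5(m)}m\,
\min\big(1,(N/m)^{\Re w}\big)\big(L+\log(2+|w|)\big)^{O(1)}.
$$
As $N/m\ge T^{\theta_1-\theta}$, the new contour contributes
$O(\tau_5(m)m^{-1}\exp(-c\sqrt L))$.

It remains to find the residue at $w=0$. If $m=1$, then
$\partial_z\mathcal D(w,0)=1+(\log T_1-2\gamma)w+\cdots$. The residue contributes
$(\log N+\log T_1-2\gamma)/\log N=1+1/\theta_1+o(1)$. If $m>1$, then near the
origin $\mathcal D(w,z)$ is $(w+z)(w-z)$ times a holomorphic function. Hence
$\partial_z\mathcal D(w,0)$ is divisible by $w^2$, and there is no pole.
\end{proof}

We now deduce Theorem \ref{T4}. Proposition B is proved in the next section.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\theta<\theta_1<\frac47$. We may assume that $\I(M)\le1/\theta$. Define
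$T_1\asymp T$ by
$$
\Phi\log T_1=\int\Big(\log\frac{uT}{2\pi}+2\gamma\Big)\phi(u)\,du.
$$
Proposition B and Lemmas \ref{apriori} and \ref{mainterm} give
$$
\langle\zeta\Lev_{\theta_1},\zeta M\rangle
=\sum_m\overline{a(m)}Q(m)+o(1)=1+\frac1{\theta_1}+o(1).
$$
By the first claim of Lemma \ref{apriori}, applied to $M$ and to
$\Lev_{\theta_1}$, it follows that
$\langle1-\zeta\Lev_{\theta_1},1-\zeta M\rangle=1/\theta_1+o(1)$. By
Cauchy--Schwarz,
$$
\I(\Lev_{\theta_1})\,\I(M)\ge\frac{\Phi^2}{\theta_1^2}+o(1).
$$
Using \eqref{conrey} we get $\I(M)\ge\Phi^2/\theta_1+o(1)$. Letting $\Phi\to1$
and $\theta_1\to\theta$ proves the first assertion.

Now let $\theta>0$ be arbitrary. Put $E=\|1-\zeta M\|^2$ and $r=1/(1+E)$. By
Lemma \ref{apriori},
$$
\|1-r\zeta M\|^2=(1-r)^2+r^2E+o(1)=\frac E{1+E}+o(1).
$$
Cut $[T,2T]$ into intervals of length about $\sqrt T$. On each of them, replace
$\phi(t/T)$ by its minimum and apply \eqref{scaled}. This shows that
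$\|1-r\zeta M\|^2\ge1/(2+2\theta)+o(1)$. Hence $E\ge1/(1+2\theta)+o(1)$, and we
let $\Phi\to1$. The last assertion follows because $\theta/(1+2\theta)\ge4/15$
for $\theta\ge\frac47$.
\end{proof}

\section{Proof of Proposition B}

Let $N=T^{\theta_1}$. In this section $\eps>0$ is small in terms of $\theta_1$,
and $\bar n$ denotes the inverse of $n$ modulo $m$. Put $B_+=-2\pi Y_0$ and
$B_-=4K_0$, where $Y_0$ and $K_0$ are the Bessel functions, and
$$
W_\pm(y)=\int\phi(u)B_\pm\big(\sqrt{8\pi yu}\big)\,du.
$$
The operator $y\,d/dy$ can be moved onto $\phi$ by partial integration. The
functions $B_\pm$ have a logarithmic singularity at $0$, and at infinity $Y_0$
oscillates while $K_0$ decays exponentially. It follows that, for all
$j,v\ge0$,
\begin{equation}\label{Wbound}
y^jW_\pm^{(j)}(y)\ll_{j,v,\eps}y^{-\eps/2}(1+y)^{-v}.
\end{equation}

\begin{lemma}\label{twist}
For coprime $m,n\le T$,
\begin{multline*}
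\int_\R|\zeta(\half+it)|^2\Big(\frac mn\Big)^{it}\phi\Big(\frac tT\Big)dt
=\frac1{\sqrt{mn}}\int_\R\Big(\log\frac t{2\pi mn}+2\gamma\Big)\phi\Big(\frac tT\Big)dt\\
+\frac T{\sqrt{mn}}\sum_\pm\sum_{h\ge1}\tau(h)\,e\Big(\pm\frac{h\bar n}m\Big)
W_\pm\Big(\frac{hT}{mn}\Big)+O(L).
\end{multline*}
\end{lemma}

\begin{proof}
Consider the entire function
$G(s)=\int_0^\infty\phi(2\pi x/T)e(-x)x^{s-1}dx$. If $\sigma$ is bounded and
$t\notin[T/2,4T]$, integration by parts gives $G(\sigma+it)\ll_v(T+|t|)^{-v}$.
If $t\in[T/2,4T]$, stationary phase at $u=1$ gives
$$
G(\half+it)=\Big(\frac t{2\pi}\Big)^{1/2+it}
\int_0^\infty\phi\Big(\frac{tu}T\Big)e^{it(\log u-u)}\frac{du}{\sqrt u}
=e^{2i\vartheta(t)}\phi\Big(\frac tT\Big)+O\Big(\frac1T\Big).
$$
Let $f(x)=\phi(2\pi nx/(mT))$. By Mellin inversion,
$$
S:=\sum_\ell\tau(\ell)\,e\Big(-\frac{\ell n}m\Big)f(\ell)
=\frac1{2\pi i}\int_{(2)}\zeta(s)^2\Big(\frac mn\Big)^sG(s)\,ds.
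$$
Move the line to $\Re s=\half$. The residue at $s=1$ is negligible, and
$e^{2i\vartheta(t)}\zeta(\half+it)^2=|\zeta(\half+it)|^2$. So the integral in
the lemma equals $2\pi\sqrt{n/m}\,S+O(L)$. Voronoi's formula
\cite[Section 4.5]{IK} states that
\begin{multline*}
S=\frac1m\int_0^\infty\Big(\log\frac x{m^2}+2\gamma\Big)f(x)\,dx\\
+\frac1m\sum_\pm\sum_{h\ge1}\tau(h)\,e\Big(\pm\frac{h\bar n}m\Big)
\int_0^\infty f(x)B_\pm\Big(\frac{4\pi\sqrt{hx}}m\Big)dx.
\end{multline*}
The substitution $x=umT/(2\pi n)$ completes the proof.
\end{proof}

The terms with $h\ge1$ are handled by the following estimate. The absolute
value in it is what allows the coefficients of $M$ to be arbitrary.

\begin{lemma}\label{kloost}
Let $X,Y\le N$ and suppose that $K:=XYT^{\eps-1}\ge1$. Let $d\le N$ be a
positive integer, $Y<Y'\le2Y$ and $|\nu_h|\le1$. Then
$$
\sum_{X<m\le2X}\bigg|\sum_{\substack{Y<n\le Y'\\(n,dm)=1}}\mu(n)
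\sum_{h\le K}\nu_h\,e\Big(\pm\frac{h\bar n}m\Big)\bigg|
\ll XYT^{O(\eps)}\Big(\frac N{T^{4/7}}\Big)^{7/8}.
$$
\end{lemma}

\begin{proof}[Proof of Proposition B]
Expand both Dirichlet polynomials and write their variables as $dm$ and $dn$
with $(m,n)=1$. Apply Lemma \ref{twist}. Its first term gives the stated main
term, and its error term contributes $O(NT^\eps)$. What remains is $T$ times
\begin{equation}\label{off}
\sum_\pm\sum_{d\le N}\frac1d\sum_{(m,n)=1}\frac{\overline{a(dm)}\lambda(dn)}{mn}
\sum_{h\ge1}\tau(h)\,e\Big(\pm\frac{h\bar n}m\Big)W_\pm\Big(\frac{hT}{mn}\Big).
\end{equation}
Split the sum into $O(L^2)$ ranges $X<m\le2X$, $Y<n\le2Y$. By \eqref{Wbound},
the terms with $h>K=XYT^{\eps-1}$ are negligible. In the other terms write
$$
W_\pm(y)=\frac1{2\pi i}\int_{(\eps)}\widetilde W_\pm(w)y^{-w}dw.
$$
By \eqref{Wbound}, $\widetilde W_\pm(w)$ decays faster than any power of $|w|$
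on this line. The variables are now separated. We have
$a(dm)m^{w-1}\ll T^{O(\eps)}/X$ and $\tau(h)(hT)^{-w}\ll1$. Also
$\lambda(dn)n^{w-1}$ vanishes unless $(n,d)=1$, and in that case it is
$\mu(d)\mu(n)$ times the function
$$
n^{w-1}\,\frac{\max(0,\log(N/(dn)))}{\log N}.
$$
The supremum and the total variation of this function on $[Y,2Y]$ are
$\ll(1+|w|)T^{\eps}/Y$. We remove it by partial summation and apply Lemma
\ref{kloost}. This bounds \eqref{off} by $T^{O(\eps)}(NT^{-4/7})^{7/8}$, which
is $O(T^{-\delta})$ when $\eps$ is small enough.
\end{proof}

\subsection{Proof of Lemma \ref{kloost}}

We use two known estimates. The first follows from Weil's bound by completion:
for an interval $\mathcal K$ and an integer $c$,
\begin{equation}\label{weil}
\sum_{\substack{k\in\mathcal K\\(k,m)=1}}e\Big(\frac{c\bar k}m\Big)
\ll(c,m)\Big(m^{1/2+\eps}+\frac{|\mathcal K|}m\Big).
\end{equation}
The second is due to Deshouillers and Iwaniec \cite{DI}; we quote it from
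\cite[Proposition 2]{BCR}. For $X,J,K,V\ge1$ and $|c(h,v)|\le1$,
\begin{multline}\label{DIbound}
\sum_{m\le X}\sum_{\substack{j\le J\\(j,m)=1}}
\bigg|\sum_{h\le K}\sum_{\substack{v\le V\\(v,m)=1}}
c(h,v)\,e\Big(\frac{h\overline{jv}}m\Big)\bigg|
\ll(XJKV)^{1/2+\eps}\\
\times\Big((XJ)^{1/2}+(K+V)^{1/4}\big(XJ(K+V)(X+V^2)+KV^2J^2\big)^{1/4}\Big).
\end{multline}

By conjugation we may take the plus sign in the lemma. Let $U=T^{1/7}$. Since
$\theta_1<\frac47$ and $K\ge1$, for small $\eps$ we have
$$
K\le N^2T^{\eps-1}\le U,\qquad X,Y\ge T^{1-\eps}/N\ge U^3 .
$$
Let $\mu_1$ be the restriction of $\mu$ to $[1,U]$, and let $\mu_2=\mu-\mu_1$.
Vaughan's identity reads
$$
\mu=2\mu_1-(\mu_1*\mu_1)*1+\mu_2*(\mu_2*1).
$$
The first term vanishes for $n>Y$. In the second term $n=rk$, where $r\le U^2$
carries the coefficient $(\mu_1*\mu_1)(r)$, and so $k>U$. We call its part with
$r\le U$ the sum of Type I. In its remaining part, and in the third term, $n$
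is a product of two variables exceeding $U$, with coefficients bounded by
$\tau$. These are the sums of Type II.

In the sum of Type I, detect the condition $(k,d)=1$ by M\"obius inversion and
apply \eqref{weil} to the sum over $k$. Since
$\sum_{m\le2X}(h,m)\le2X\tau(h)$, the contribution is
\begin{align*}
&\ll T^{O(\eps)}\sum_{r\le U}\sum_{h\le K}\sum_{X<m\le2X}(h,m)
\Big(X^{1/2}+\frac Y{rX}\Big)\\
&\ll T^{O(\eps)}K\big(UX^{3/2}+Y\big)
\ll XYT^{O(\eps)}\Big(\frac N{T^{4/7}}\Big)^{3/2}.
\end{align*}

In a sum of Type II, split both variables dyadically. Call them $j\asymp J$ and
$v\asymp V$, where $V\le J$. Then
$$
JV\asymp Y,\qquad K\le U\ll V\ll N^{1/2}.
$$
Perron's formula removes the condition $Y<jv\le Y'$ at the cost of a factor
$O(L)$. The conditions $(j,d)=(v,d)=1$ are absorbed into the coefficients. We
can now apply \eqref{DIbound}. The quantities appearing there satisfy
\begin{gather*}
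(XJKV)^{1/2}\ll XYT^{\eps-1/2},\qquad (XJ)^{1/2}\ll NT^{-1/14},\qquad
(K+V)^{1/4}\ll N^{1/8},\\
XJ(K+V)(X+V^2)+KV^2J^2\ll N^3 .
\end{gather*}
Hence the contribution of the sums of Type II is
$$
\ll XYT^{O(\eps)}\Big(\frac N{T^{4/7}}+\frac{N^{7/8}}{T^{1/2}}\Big).
$$
Since $N<T^{4/7}$, both contributions are within the bound of the lemma.\qed

\begin{thebibliography}{99}

\bibitem{BCH} R. Balasubramanian, J. B. Conrey and D. R. Heath-Brown,
\emph{Asymptotic mean square of the product of the Riemann zeta-function and a
Dirichlet polynomial}, J. Reine Angew. Math. \textbf{357} (1985), 161--181.

\bibitem{Berry} M. V. Berry, \emph{Faster than Fourier}, in: Quantum Coherence
and Reality, World Scientific, 1994, 55--65.

\bibitem{BCR} S. Bettin, V. Chandee and M. Radziwi\l\l, \emph{The mean square
of the product of the Riemann zeta-function with Dirichlet polynomials},
J. Reine Angew. Math. \textbf{729} (2017), 51--79; arXiv:1411.7764.

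\bibitem{CM} M. \v Cech and K. Matom\"aki, \emph{On optimality of mollifiers},
arXiv:2501.12526.

\bibitem{Conrey} J. B. Conrey, \emph{More than two fifths of the zeros of the
Riemann zeta function are on the critical line}, J. Reine Angew. Math.
\textbf{399} (1989), 1--26.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Power mean-values for
Dirichlet's polynomials and the Riemann zeta-function, II}, Mathematika
\textbf{31} (1984), 305--312.

\bibitem{DRZ} A. Dong, N. Robles and D. Zeindler, \emph{Bilinear forms with
Kloosterman fractions and applications}, arXiv:2601.00292.

\bibitem{EN} A. Eremenko and D. Novikov, \emph{Oscillation of Fourier integrals
with a spectral gap}, J. Math. Pures Appl. \textbf{83} (2004), 313--365.

\bibitem{Farmer} D. W. Farmer, \emph{Long mollifiers of the Riemann
zeta-function}, Mathematika \textbf{40} (1993), 71--87.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
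Amer. Math. Soc., 2004.

\bibitem{NS} F. Nazarov and M. Sodin, \emph{Coarse equidistribution of the
argument of entire functions of finite order}, arXiv:math/0410341.

\bibitem{Pascadi} A. Pascadi, \emph{Sums of Kloosterman fractions and
applications}, arXiv:2611.34917.

\bibitem{Rad} M. Radziwi\l\l, \emph{Limitations to mollifying $\zeta(s)$},
arXiv:1207.6583.

\bibitem{Szego} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc., 1975.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann
Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}
\end{document}
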